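# Sharp Limits on Lyapunov Exponents from Curvature Fluctuations, with Application to Melting

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the least curvature fluctuation needed to produce a given Lyapunov spectrum in a Hamiltonian system. The result is an inequality between the exponents and the mean square deviation of the Hessian from a harmonic reference. It holds for any number of degrees of freedom and any temporal correlations, without a gaussian or a diagonal approximation. It is sharp, equality being reached by Lamé modulations and, above a threshold, by constant negative curvature. For the oscillator of the geometric theory of chaos, with mean curvature $k$ and variance $\sigma^2$, we obtain the exact range of possible exponents, and in particular $\lambda\le\sigma/\sqrt{8k}$. Published exponents for small clusters and for the Lennard-Jones solid lie below this ceiling, while that of the bulk liquid lies above it. To the accuracy of those data, no treatment of correlations can reconcile the scalar theory with bulk melting.

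## I. INTRODUCTION

The relation between chaos and the shape of the potential energy surface has been studied for several decades. In the geometric theory of Casetti, Clementi, Livi and Pettini [1], the tangent dynamics is replaced by one oscillator,
$$\ddot u+Q(t)u=0. \tag{1}$$
The curvature $Q$ has a mean $k$ and a variance $\sigma^2$, both obtained from the Laplacian of the potential. It is treated as gaussian white noise with an effective timescale $\tau$, and the resulting estimate of the largest exponent is the positive root of
$$\lambda^3+k\lambda=\sigma^2\tau/4. \tag{2}$$

Mehra and Ramaswamy [2] compared this estimate with the largest exponent $\Lambda$ of Lennard-Jones (LJ) and Gupta (Gu) clusters and of bulk LJ matter. Taking $\tau=\tau_2\equiv\sqrt k/\sigma$, they identified $\lambda$ with the contribution of parametric instability. They concluded that additional instability appears when the bulk melts, but not when a cluster does. This conclusion depends on the choice of $\tau$, and they left the inclusion of long-lived correlations as an open problem. Curvature fluctuations continue to be used in this way, most recently for the glass transition [3].

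Here we find exactly how much instability a curvature fluctuation of given size can generate, whatever its correlations. We do so both for Eq. (1) and for the full tangent dynamics, where the answer covers the entire Lyapunov spectrum.

Earlier work has followed two lines. In the first, correlations are included approximately or for special processes. Vallejos and Anteneodo [4] developed cumulant expansions, Mallick and Peyneau [5] treated Ornstein-Uhlenbeck noise, and Kostrykin and Schrader [6] bounded the exponent for random arrays of scatterers. In the second, general bounds are obtained from the instantaneous stretching rate, as by Paternain and Petean [7] for geodesic flows and by Das and Green [8] and Das [9] for particle systems. Such bounds ignore the rotation of the tangent vector away from the most unstable direction. At weak instability they miss the required mean square fluctuation by a factor of two (Sec. III F).

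Several of our tools are borrowed from spectral theory. The sum rule of Sec. III A adapts the trace formula of Zakharov and Faddeev [10], whose matrix form is due to Laptev and Weidl [11]. Deift and Killip [12] used that formula to control transfer matrices on average over the spectral parameter. The use of subharmonicity follows Craig and Simon [13], and the solution of Lamé's equation is classical [14]. Elliptic optimizers occur in two neighbouring problems. Aldana, Caillau and Freitas [15] maximized a scalar functional determinant on a finite interval under a norm constraint, and Frank, Gontier and Lewin [16] found Lamé optimizers of a Lieb-Thirring inequality. The new step here is a passage, without loss, from the averaged sum rule to the individual exponents at one value of the spectral parameter. We are not aware of an earlier statement of the resulting inequality, even for Eq. (1).

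The results are stated in Sec. II. They are proved in Sec. III, where they are also compared with the data of Ref. [2]. Section IV contains a summary.

## II. LYAPUNOV EXPONENTS AND CURVATURE IN CLUSTERS AND BULK

For particles of unit mass, small deviations from a trajectory obey
$$\ddot\xi+H(t)\xi=0,\qquad \xi\in\mathbb R^n, \tag{3}$$
where $H$ is the Hessian of the potential. For $N$ atoms we remove uniform translations, so that $n=3N-3$.

We assume only that $H(t)$ is real, symmetric and locally square integrable, and that the Lyapunov exponents and the time averages $\langle\cdot\rangle$ used below exist. For a flow preserving a probability measure under which $\operatorname{tr}H^2$ is integrable, this holds for almost every trajectory [17]. The exponents are $\pm\lambda_i$, with $\Lambda=\lambda_1\ge\dots\ge\lambda_n\ge0$. We put $h=\sum_i\lambda_i$, which gives the Kolmogorov entropy when Pesin's formula applies.

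Choose any constant positive definite matrix $\Omega$, with eigenvalues $\omega_1\ge\dots\ge\omega_n$, and work in its eigenbasis. In a solid these may be the phonon frequencies. With $W=H-\Omega^2$, define the curvature fluctuation
$$D=\langle|W|_\Omega^2\rangle,\qquad |W|^2_\Omega=\sum_{i,j}\frac{2W_{ij}^2}{\omega_i\omega_j(\omega_i+\omega_j)}. \tag{4}$$
This is an equal-time average. There is a universal function $F$, convex and strictly increasing with $F(0)=0$, for which the following statements hold.

**(i) The inequality.** Let $x_1\ge\dots\ge x_n\ge x_{n+1}=0$. Suppose that $\sum_{i\le j}\omega_ix_i\le\sum_{i\le j}\lambda_i$ for each $j$ with $x_j>x_{j+1}$. Then
$$\sum_i\omega_iF(x_i)\le D. \tag{5}$$
In particular,
$$\omega_1F(\Lambda/\omega_1)\le D,\qquad (\operatorname{tr}\Omega)\,F(h/\operatorname{tr}\Omega)\le D, \tag{6}$$
and the choice $\Omega^2=c$, for any number $c>0$, gives
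$$c^2\sum_{i=1}^nF(\lambda_i/\sqrt c)\le\langle\operatorname{tr}(H-c)^2\rangle. \tag{7}$$

**(ii) Sharpness.** For every $\Omega$ and every $x_1\ge\dots\ge x_n\ge0$ there is an $H(t)$ with $\lambda_i=\omega_ix_i$ and with equality in Eq. (5). The left side of Eq. (7) is therefore the exact minimum of the right side for any prescribed spectrum.

**(iii) The function $F$.** It is given parametrically in Eq. (22) below. It satisfies
$$F(x)\ge 8x^2-16x^4\quad(x\ge0),\qquad F(x)=(1+x^2)^2\quad(x\ge x_*), \tag{8}$$
where $x_*\approx0.68$.

**(iv) Given mean and variance.** For given $k>0$ and $\sigma>0$, the possible exponents of Eq. (1) fill an interval $[0,\lambda_{\max}(k,\sigma)]$. The upper end is attained by a Lamé modulation, and
$$\lambda_{\max}(k,\sigma)\le\frac{\sigma}{\sqrt{8k}}=\frac1{\sqrt8\,\tau_2}. \tag{9}$$
The constant 8 cannot be improved. For Eq. (3), put $k=\langle\operatorname{tr}H\rangle/n$ and $\sigma_H^2=\langle\operatorname{tr}H^2\rangle/n-k^2$. If $k>0$, the best possible bound in terms of these two numbers is
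$$h/n\le\lambda_{\max}(k,\sigma_H). \tag{10}$$

## III. CURVATURE FLUCTUATIONS WITH ARBITRARY CORRELATIONS

We embed Eq. (3) in a family of equations depending on a complex parameter. A sum rule limits the instability integrated over that parameter, and analyticity prevents the instability from being concentrated at one point.

### A. A sum rule for the tangent dynamics

Fix a time $T$ and let $D_T=\int_0^T|W|_\Omega^2dt$. For now take $W$ to be smooth and to vanish near $0$ and $T$. Consider
$$\ddot\xi+(z\Omega^2+W)\xi=0,$$
which is Eq. (3) at $z=1$. Let $M(z)$ be its propagator over $[0,T]$ in the coordinates $(\Omega^{1/2}\xi,\Omega^{-1/2}\dot\xi)$. This matrix is entire in $z$ and has unit determinant.

Let $\gamma_1\ge\gamma_2\ge\dots$ be the logarithms of its singular values. The partial sums
$$S_j(z)=\gamma_1+\dots+\gamma_j=\log\|\wedge^jM(z)\|$$
are continuous and nonnegative. They are subharmonic, being logarithms of norms of entire functions. For real $z$ the matrix is real and symplectic, so that $\gamma_i\ge0$ for $i\le n$.

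Put $z=\kappa^2$ with $\operatorname{Im}\kappa\ge0$, and define
$$\alpha_\pm=\Omega^{1/2}\xi\pm(i\kappa)^{-1}\Omega^{-1/2}\dot\xi,\qquad U=\tfrac12\Omega^{-1/2}W\Omega^{-1/2}.$$
The equations of motion become
$$\dot\alpha_\pm=\pm i\left[\kappa\Omega\alpha_\pm+\kappa^{-1}U(\alpha_++\alpha_-)\right].$$
The hermitian part of this generator has eigenvalues $\pm\omega_i\operatorname{Im}\kappa+O(1/|\kappa|)$. Hence, for large $|z|$,
$$S_j(z)\le T(\omega_1+\dots+\omega_j)\,|\operatorname{Im}\sqrt z|+O(\log|z|). \tag{11}$$

Now take the matrix solution with $\alpha_+(0)=0$ and $\alpha_-(0)=1$, and set
$$A(\kappa)=e^{i\kappa T\operatorname{tr}\Omega}\det\alpha_-(T).$$
This function is analytic except for a possible pole at $\kappa=0$. We need its modulus on the real axis, its behaviour at infinity, and its zeros.

For $\kappa>0$, rescale the two coordinates by $\kappa^{\pm1/2}$. This changes $S_n$ by at most $n|\log\kappa|$. A real symplectic matrix has the form $O_1\operatorname{diag}(e^{\tilde\gamma},e^{-\tilde\gamma})O_2$, with $O_1,O_2$ orthogonal and symplectic [18]. These factors act unitarily on $\alpha_+$ and $\alpha_-$ separately. Thus $|A(\pm\kappa)|=\prod_i\cosh\tilde\gamma_i\ge1$, and
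$$S_n(\kappa^2)\le\log|A(\kappa)|+n\log2+n|\log\kappa|. \tag{12}$$

For large $|\kappa|$, the matrix $X=\alpha_+\alpha_-^{-1}$ obeys a Riccati equation whose integral form is
$$X_{ij}(t)=\frac i\kappa\int_0^te^{i\kappa(\omega_i+\omega_j)(t-t')}\left[(1+X)U(1+X)\right]_{ij}dt'.$$
The exponential has modulus at most one, so iteration converges and gives $X=O(\kappa^{-1})$. Integration by parts in the term without $X$ improves this to $O(\kappa^{-2})$. A second substitution gives
$$X_{ij}=-\frac{U_{ij}}{\kappa^2(\omega_i+\omega_j)}+O(\kappa^{-3}),$$
uniformly for $\operatorname{Im}\kappa\ge0$. Liouville's formula then yields
$$\log A=-\frac i\kappa\int_0^T\!\operatorname{tr}U(1+X)\,dt=-\frac i\kappa\int_0^T\!\operatorname{tr}U\,dt+\frac{iD_T}{8\kappa^3}+O(\kappa^{-4}).$$

A zero of $A$ in the upper half plane gives a solution that decays as $t\to\pm\infty$, when $W$ is continued by zero. Multiplying the equation by $\bar\xi$ and integrating shows that $\kappa^2$ is real. The zeros are therefore of the form $i\eta_l$ with $\eta_l>0$. They are finite in number, since $A$ is meromorphic at $0$ and tends to 1 at infinity.

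The function $B=A\prod_l(\kappa+i\eta_l)/(\kappa-i\eta_l)$ has no zeros in the upper half plane, and $|B|=|A|$ on the real axis. Integrate $\kappa^2\log B$ around a large half disc. In the limit only the $\kappa^{-3}$ term of $\log B$ contributes on the arc, and we find
$$\int_{-\infty}^\infty\kappa^2\log|A|\,d\kappa=\frac{\pi D_T}8-\frac{2\pi}3\sum_l\eta_l^3\le\frac{\pi D_T}8 .$$
We write $E$ for real values of $z$. Together with Eq. (12), this shows that for any weight with $0\le w(E)\le\sqrt E$ and $w=O(E^{-3/2})$,
$$\frac8\pi\int_0^\infty S_n(E)\,w(E)\,dE\le D_T+C. \tag{13}$$
The constant $C$ depends on $n$ and $w$, but not on $W$ or $T$.

### B. A family of test functions

Consider a cubic
$$R(z)=\prod_{l=1}^3(z-e_l),\qquad e_1\le e_2<1<e_3,\qquad e_1+e_2+e_3=2.$$
Define $\rho>0$ and $\beta$ by
$$R(1+y)=y^3+y^2-\beta y-\rho^2. \tag{14}$$
We call the cubic *admissible* if the principal value
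$$J=\mathrm{PV}\!\int_{e_2}^{e_3}\frac{\sqrt{|R(E)|}}{E-1}\,dE$$
is nonnegative.

In the upper half plane, taking the principal root of each factor, put
$$g(z)=\sqrt z-\frac{\sqrt{R(z)}}{z-1},\qquad\Psi(z)=\operatorname{Im}\int_\infty^zg(\zeta)\,d\zeta,$$
and extend $\Psi$ by $\Psi(\bar z)=\Psi(z)$. Equation (14) gives $g=\tfrac12\beta z^{-3/2}+O(z^{-5/2})$. For $z=re^{i\theta}$ with $0\le\theta\le2\pi$, it follows that
$$\Psi=\beta r^{-1/2}\sin\tfrac\theta2+O(r^{-3/2}),\qquad 2\partial_r\Psi+\Psi/r=O(r^{-5/2}). \tag{15}$$

The function $\Psi$ is harmonic off the real axis. It is continuous except at $z=1$, where it behaves as $-\rho\log|z-1|$. Its normal derivative jumps by $2\operatorname{Re}g$ across the axis. Thus, as a measure,
$$\nabla^2\Psi=-2\pi\rho\,\delta_1+2\nu(E)\,dE,\qquad \nu=\sqrt{E_+}-\mathbf 1_\Sigma\frac{\sqrt{|R|}}{|E-1|}. \tag{16}$$
Here $E_\pm=\max(\pm E,0)$ and $\Sigma=[e_1,e_2]\cup[e_3,\infty)$, the first interval being omitted if $e_1=e_2$. Note that $\nu\le\sqrt{E_+}$, and that $\nu=O(E^{-3/2})$ at large $E$.

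*For an admissible cubic, $\beta>0$ and $\Psi\ge0$.* By the minimum principle it suffices to check the sign on the real axis, where $\Psi(\pm\infty)=0$ and
$$\Psi'(E)=\sqrt{E_-}+\frac{\sqrt{|R|}}{1-E}\times\begin{cases}-1,&E<e_1,\\+1,&e_2<E<e_3,\\0,&\text{otherwise.}\end{cases}$$
Thus $\Psi$ vanishes on $[e_3,\infty)$, decreases on $(1,e_3)$, and is nondecreasing on $(e_1,1)$. Only the half line $E\le e_1$ remains.

For $E<\min(e_1,0)$, the sign of $\Psi'$ is that of the linear function
$$p(E)=R(E)-E(E-1)^2=\beta(1-E)-\rho^2.$$
If $e_1\le0$, then $p(e_1)\ge0>p(1)$. Hence $\beta>0$, and $\Psi$ increases from zero on $(-\infty,e_1]$.

If $e_1>0$, then $\Psi=J\ge0$ on $[e_1,e_2]$, and $\Psi$ decreases on $[0,e_1]$. So $\Psi(0)>0$, and $p$ must be positive somewhere on the negative axis. Since $p(0)=R(0)<0$, we again have $\beta>0$. On $(-\infty,e_1]$ the function $\Psi$ therefore rises from zero and then falls to $J$. This proves the assertion.

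### C. The inequality at finite time

Let $\Psi_1\ge\dots\ge\Psi_n\ge\Psi_{n+1}=0$ be test functions of admissible cubics. We also allow the zero function, with $\rho=\beta=\nu=0$. Fix $j$, and put $\Phi=\Psi_j-\Psi_{j+1}$ and $\chi=(1-r/L)_+$ for large $L$.

The product $\chi\Phi$ is nonnegative and has compact support. Its Laplacian is the finite measure
$$\nabla^2(\chi\Phi)=\chi\nabla^2\Phi-\frac{\mathbf 1_{r<L}}L\Big(2\partial_r\Phi+\frac\Phi r\Big)+\frac\Phi L\,\delta(r-L).$$
Since $S_j$ is continuous and subharmonic, $\int S_j\nabla^2(\chi\Phi)\ge0$. To see this, mollify $S_j$ and integrate by parts.

Now let $L\to\infty$, using Eqs. (11) and (15). The first term converges, because $S_j=O(\log E)$ on the positive axis. The second contributes $O(L^{-1}\log L)$. Since $\int_0^{2\pi}\sin^2(\theta/2)\,d\theta=\pi$, the upper limit of the third is at most $\pi T(\beta_j-\beta_{j+1})\sum_{i\le j}\omega_i$. By Eq. (16),
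$$2\pi(\rho_j-\rho_{j+1})S_j(1)\le2\int S_j(\nu_j-\nu_{j+1})\,dE+\pi T(\beta_j-\beta_{j+1})\sum_{i\le j}\omega_i .$$
Summing over $j$ and multiplying by $4/\pi$, we obtain
$$8\sum_i\rho_i\gamma_i(1)\le\frac8\pi\sum_i\int\gamma_i\nu_i\,dE+4T\sum_i\beta_i\omega_i .$$
On the real axis $\gamma_i\ge0$, so each $\nu_i$ may be replaced by $w=\max(0,\nu_1,\dots,\nu_n)$. Equation (13) then gives
$$8\sum_i\rho_i\gamma_i(1)\le D_T+4T\sum_i\beta_i\omega_i+C. \tag{17}$$

Both sides are continuous in $W\in L^2(0,T)$, and $C$ does not depend on $W$. The restrictions placed on $W$ in Sec. III A can therefore be dropped. Dividing by $T$ and letting $T\to\infty$ gives
$$\sum_i(8\rho_i\lambda_i-4\beta_i\omega_i)\le D. \tag{18}$$

We now define $F(x)$ as the supremum of $\max(0,8\rho x-4\beta)$ over admissible cubics. It is convex, and $F(0)=0$. For $n=1$ and $\omega_1=1$, Eq. (18) says that every oscillator (1) with exponent $x$ satisfies
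$$F(x)\le\langle(Q-1)^2\rangle. \tag{19}$$

### D. The extremal fluctuations

For $0<m\le1$ and $0<s<2/3$, put $a^2=(1+m-3ms)^{-1}$ and
$$e_3=1+ma^2s,\qquad e_2=e_3-ma^2,\qquad e_1=e_3-a^2=ma^2(1-2s).$$
These roots sum to 2. With $P(v)=v(1-v)(1-mv)$, the substitution $E=e_3-ma^2v$ gives
$$\rho=ma^3\sqrt{P(s)},\quad\beta=-ma^4P'(s),\quad J=ma^3I(s),\quad I(s)=\mathrm{PV}\!\int_0^1\frac{\sqrt{P(v)}}{s-v}\,dv. \tag{20}$$

We first locate the zero of $I$. We use
$$\sqrt{1-mv}=1-\frac1\pi\int_{1/m}^\infty\sqrt{mq-1}\,\Big[\frac1{q-v}-\frac1q\Big]dq .$$
The transform $f\mapsto\pi^{-1}\mathrm{PV}\int_0^1\sqrt{v(1-v)}\,f(v)\,dv/(s-v)$ takes $1$ to $s-\frac12$. It takes $1/(q-v)$ to $-1+\sqrt{q(q-1)}/(q-s)$, which is convex in $s$. Hence $I$ is concave on $[0,1]$.

Clearly $I(0)<0<I(1)$, and pairing $v$ with $1-v$ shows that $I(\frac12)>0$. So $I$ has a single zero $s(m)<\frac12$ and is positive to its right. Being unique, this zero depends continuously on $m$.

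We call a cubic *extremal* if it lies on one of two branches:

- $0<m<1$ and $s=s(m)$;
- $m=1$ and $s(1)\le s<2/3$.

These cubics are admissible, and their test functions vanish on $\Sigma$. On the first branch this follows from $e_1>0$ and $J=0$. On the second, $\Sigma$ is just $[e_3,\infty)$.

To each extremal cubic we associate the curvature
$$Q=1+2y,\qquad y(t)=ma^2\left[s-\operatorname{sn}^2(at\,|\,m)\right], \tag{21}$$
where $\operatorname{sn}$ is replaced by the constant 1 if $m=1$. In both cases $\dot y^2=-4R(1+y)$ and $\ddot y=-2R'(1+y)$.

By Eq. (14), the functions $\zeta_\pm=(\dot y\pm2\rho)/2y$ satisfy
$$\dot\zeta_\pm+\zeta_\pm^2=\frac{2y\ddot y-\dot y^2+4\rho^2}{4y^2}=-Q .$$
They are periodic and meromorphic, so they are the logarithmic derivatives of two Floquet solutions of Eq. (1). The exponent is therefore $x=\rho\,|\mathrm{PV}\langle1/y\rangle|$.

Two averages determine it. We have $\mathrm{PV}\langle R(1+y)/y\rangle=0$, which is the condition $J=0$ on the first branch and is trivial on the second. We also have $\langle\ddot y\rangle=0$. Written out, these are
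$$\langle y^2\rangle+\langle y\rangle-\beta=\rho^2\,\mathrm{PV}\langle1/y\rangle,\qquad3\langle y^2\rangle+2\langle y\rangle-\beta=0.$$
Eliminating $\langle y\rangle$ and using $\beta>0$, we find $2\rho x=\langle y^2\rangle+\beta$. Consequently
$$\langle(Q-1)^2\rangle=8\rho x-4\beta\le F(x).$$
Comparison with Eq. (19) shows that equality holds. Thus
$$F(x)=4m^2a^4\left(s^2-2s\langle\operatorname{sn}^2\rangle+\langle\operatorname{sn}^4\rangle\right),\qquad x=\frac{F+4\beta}{8\rho}. \tag{22}$$
In terms of complete elliptic integrals, $m\langle\operatorname{sn}^2\rangle=1-\mathsf E/\mathsf K$ and $3m\langle\operatorname{sn}^4\rangle=2(1+m)\langle\operatorname{sn}^2\rangle-1$.

As $m\to0$, $y$ tends uniformly to zero, and so $x\to0$. As $m\to1$, both averages of powers of $\operatorname{sn}$ tend to 1, so the two branches join continuously. On the second branch,
$$x^2=\frac s{2-3s},\qquad Q=-x^2,\qquad F=(1+x^2)^2,$$
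and $x\to\infty$ as $s\to2/3$. Every $x>0$ therefore has an extremal cubic whose line $8\rho x-4\beta$ supports $F$ at that point. In particular, $F$ is finite and strictly increasing.

At $m=1$ the equation $I(s)=0$ reads $(1-s)(1-\sqrt s\operatorname{artanh}\sqrt s)=\frac13$. Its root $s\approx0.388$ gives $x_*\approx0.68$. The extremal mechanism is a parametric resonance below $x_*$ and a constant negative curvature above it.

To treat several exponents together, we need the test functions to be ordered. Take two extremal cubics with $\tilde\rho\le\rho$. Outside $\tilde\Sigma$, Eq. (16) gives
$$\nabla^2(\tilde\Psi-\Psi)=2\pi(\rho-\tilde\rho)\delta_1+2(\sqrt{E_+}-\nu)\,dE\ge0 .$$
On $\tilde\Sigma$ the difference equals $-\Psi\le0$, and it vanishes at infinity. The maximum principle gives $\tilde\Psi\le\Psi$ everywhere.

Now take the numbers $x_i$ of statement (i). Choose an extremal cubic for each, the same one for equal values, and the zero function when $x_i=0$. Convexity of $F$ implies $\rho_1\ge\rho_2\ge\dots$, so the test functions are ordered and Eq. (18) applies. Summation by parts and the hypothesis on the partial sums give
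$$\sum_i\omega_iF(x_i)=\sum_i(8\rho_i\omega_ix_i-4\beta_i\omega_i)\le\sum_i(8\rho_i\lambda_i-4\beta_i\omega_i)\le D .$$
This proves (i).

For (ii), take $H$ diagonal with entries $\omega_i^2Q_i(\omega_it)$. Here $Q_i$ is the curvature (21) with exponent $x_i$, or $Q_i=1$ if $x_i=0$.

### E. Consequences for the geometric theory

The polynomial bound in Eq. (8) follows from one convenient family of cubics. For $0<d\le\frac18$, take
$$R(1+y)=(y+1-2d)\left[y^2+2dy-4d(1-2d)\right].$$
Here $\rho=2\sqrt d\,(1-2d)$ and $\beta=2d(1-2d)$. The roots are $e_1=2d$ and $e_{2,3}=1-d\mp\delta$, with $\delta^2=4d-7d^2$. Put $b=1-3d$. The roots are correctly ordered, since $\delta>d$ and $b^2-\delta^2=(1-2d)(1-8d)\ge0$.

With $E=1-d+v$, we have
$$J=-\pi d\sqrt{b+d}+\int_{-\delta}^{\delta}\frac{\sqrt{\delta^2-v^2}}{\sqrt{b+v}+\sqrt{b+d}}\,dv .$$
The reciprocal of the denominator is convex in $v$. By Jensen's inequality the integral is at least $\pi\delta^2/(4\sqrt{b+d})$. Hence $J\ge\pi d^2/(4\sqrt{b+d})>0$, the cubic is admissible, and
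$$F(x)\ge8(1-2d)(2\sqrt d\,x-d).$$
For $x^2\le\frac18$, the choice $d=x^2$ gives $8x^2-16x^4$. For $x=q/\sqrt8$ with $q\ge1$, the choice $d=\frac18$ exceeds that polynomial by $\frac14(q-1)(q^3+q^2-3q+3)\ge0$. This completes (iii).

We turn to (iv). Along the first branch the variance of $Q$ is positive and tends to zero as $m\to0$. The mean passes continuously from 1 to $-x_*^2$. The ratio $\sigma/k$ therefore takes every positive value. For a suitable $m$ and $c>0$, the curvature $Q_*(t)=cQ(\sqrt c\,t)$ has the prescribed $k$ and $\sigma$. Call its exponent $\lambda_{\max}$.

Any other curvature with the same $k$ and $\sigma$ has an exponent $\lambda$ satisfying
$$c^2F(\lambda/\sqrt c)\le\sigma^2+(k-c)^2=c^2F(\lambda_{\max}/\sqrt c).$$
Since $F$ is strictly increasing, $\lambda\le\lambda_{\max}$. The same argument applied to the second inequality in Eq. (6) proves Eq. (10), with equality when $H$ is $Q_*$ times the identity.

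All smaller exponents also occur. The curvature $Q_*(\vartheta t)$ has the same $k$ and $\sigma$, and its exponent is continuous in $\vartheta$. When its period $t_0$ is short, the trace of the monodromy matrix is $2-kt_0^2+O(t_0^4)$, so the exponent vanishes.

Finally, Eqs. (7) and (8) give $8c\lambda^2-16\lambda^4\le\sigma^2+(k-c)^2$ for every $c>0$. Setting $c=k+4\lambda^2$ yields $8k\lambda^2\le\sigma^2$, which is Eq. (9). The Mathieu resonance $Q=k+\sqrt2\,\sigma\cos(2\sqrt k\,t)$ has $\lambda\sim\sigma/\sqrt{8k}$ as $\sigma\to0$, so the constant is optimal.

### F. Results for melting

Equation (9) involves only the timescale $\tau_2$, which is tabulated together with $\Lambda$ in Ref. [2]. Table I compares those published exponents with the ceiling.

#### 1. Bulk system

The solid lies below the ceiling. The liquid has $\Lambda\tau_2=0.48$, whereas Eq. (1) cannot exceed $1/\sqrt8\approx0.354$. On these values, at least 26% of the exponent is beyond the reach of the scalar theory, or 14% under the least favourable rounding.

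The tabulated values are described in Ref. [2] as typical, and the precise margin should not be relied on. The text of that paper gives a smaller one. It reports a relative excess of $\Lambda$ over $\lambda(\tau_2)$ reaching 0.35, with $\sigma/k$ at most about 0.8. By Eq. (2) this corresponds to $\Lambda\tau_2\gtrsim0.37$, which is still above the ceiling.

To the accuracy of these data, the excess instability of the liquid is not an artefact of the choice of $\tau$. Coloured noise, non-gaussian statistics and negative excursions of $Q$ are all covered by Eq. (9). The reduction to a single curvature with the given $k$ and $\sigma$ must itself fail.

#### 2. Clusters

All eight cluster entries lie below the ceiling. This is compatible with the suggestion in Ref. [2] that correlations account for the discrepancies found there.

Correlations cannot, however, be included by inserting a long correlation time into Eq. (2). That estimate violates Eq. (9) whenever
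$$\tau>\sqrt2\,\tau_2\left(1+\frac{\sigma^2}{8k^2}\right),$$
and it is then not the exponent of any curvature with the given mean and variance. For solid LJ$_6$ this threshold is below 2.7, using the reported range $\sigma/k\le1.2$. The observed correlation time is 10.

#### 3. Discussion

It is useful to compare Eq. (7) with the method of instantaneous stretching rates [7-9]. For $\Omega^2=c$ these rates are $\pm|\mu_i-c|/2\sqrt c$, where the $\mu_i$ are the eigenvalues of $H$. Bounding partial sums of exponents by them and applying the Schwarz inequality gives Eq. (7) with $4x^2$ in place of $F(x)$. By (ii), $F$ is never smaller than this. It is twice as large as $x\to0$, and it grows as $x^4$. The improvement matters in Table I: after optimizing $c$, the older method bounds $\lambda\tau_2$ by about 0.47 to 0.50 for $\sigma/k\le0.8$, which does not separate the liquid within the rounding of the data.

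For the full dynamics, $\sigma$ gives no upper bound at all. The matrix $H=\operatorname{diag}(Q_*,2k-Q_*)$ has constant trace and a positive exponent. The quantities that do limit the chaos are $D$ and the width $\sigma_H$ of the instantaneous normal mode spectrum. For a pair potential $\phi$, with $G_{ab}=\nabla\nabla\phi(r_{ab})$,
$$\operatorname{tr}H^2=\sum_{a\ne b}\operatorname{tr}G_{ab}^2+\sum_a\operatorname{tr}\Big(\sum_{b\ne a}G_{ab}\Big)^2 .$$
Equation (10) thus bounds the entropy per degree of freedom by static pair and triplet averages.

This suggests why $\Lambda$ can rise at bulk melting although $\sigma$ falls [2]. If $\sigma_0^2$ is the variance of the eigenvalues of $\langle H\rangle$, then
$$\langle\operatorname{tr}(H-\langle H\rangle)^2\rangle=n(\sigma_H^2-\sigma_0^2).$$
In a crystal, observed over times during which atoms keep their sites, $\sigma_0$ is the width of the spectrum of squared phonon frequencies. That width is absorbed into $\Omega$ and produces no chaos. In a liquid whose averages are invariant under permutations and cubic rotations, Schur's lemma gives $\langle H\rangle=k$, so that $\sigma_0=0$. The whole spectral width then counts as fluctuation. This explains how melting makes more instability possible, though it does not prove that the exponent increases.

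## IV. CONCLUSION

We have found the exact minimum of the mean square curvature fluctuation needed to sustain a given Lyapunov spectrum, in any dimension and for arbitrary temporal correlations. For the geometric theory this replaces an estimate containing an adjustable timescale by the complete range of attainable exponents. Applied to the data of Mehra and Ramaswamy, it singles out the bulk liquid as the one case whose instability exceeds the ceiling (9).

The bounds are sharp among all Hessian histories, but the history generated by a particular potential need not approach them. For large $n$ the bound on $h/n$ remains intensive, whereas the bound on $\Lambda$ alone weakens, since the whole fluctuation could be concentrated in one mode. We have not proved that $\Lambda$ is positive for the LJ system, or that it jumps at melting. Those statements require lower bounds, which by (iv) cannot come from the mean and variance of a curvature with positive mean.

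## References

[1] L. Casetti, R. Livi and M. Pettini, Phys. Rev. Lett. **74**, 375 (1995); L. Casetti, C. Clementi and M. Pettini, Phys. Rev. E **54**, 5969 (1996).

[2] V. Mehra and R. Ramaswamy, Phys. Rev. E **56**, 2508 (1997); arXiv:chao-dyn/9706011.

[3] Z.-L. Wang, J. F. Douglas, M. Baggioli, Z.-Y. Sun and W.-S. Xu, arXiv:2610.39098.

[4] R. O. Vallejos and C. Anteneodo, arXiv:cond-mat/0204412; arXiv:1111.5831.

[5] K. Mallick and P.-E. Peyneau, arXiv:cond-mat/0608049.

[6] V. Kostrykin and R. Schrader, arXiv:math-ph/0005017.

[7] G. P. Paternain and J. Petean, Geom. Dedicata **100**, 93 (2003).

[8] S. Das and J. R. Green, J. Phys. A **58**, 035003 (2025).

[9] S. Das, arXiv:2602.21149.

[10] V. E. Zakharov and L. D. Faddeev, Funct. Anal. Appl. **5**, 280 (1971).

[11] A. Laptev and T. Weidl, Acta Math. **184**, 87 (2000).

[12] P. Deift and R. Killip, Commun. Math. Phys. **203**, 341 (1999).

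[13] W. Craig and B. Simon, Duke Math. J. **50**, 551 (1983).

[14] W. Magnus and S. Winkler, *Hill's Equation* (Wiley, New York, 1966).

[15] C. L. Aldana, J.-B. Caillau and P. Freitas, arXiv:1909.05786.

[16] R. L. Frank, D. Gontier and M. Lewin, arXiv:2010.02981.

[17] J.-P. Eckmann and D. Ruelle, Rev. Mod. Phys. **57**, 617 (1985).

[18] Arvind, B. Dutta, N. Mukunda and R. Simon, Pramana **45**, 471 (1995).

**TABLE I.** The ceiling of Eq. (9) for the systems of Ref. [2]. The values of $\tau_2$ and $\Lambda$ are taken from Table 1 of that paper, in its reduced units.

| System | $\tau_2$ | $\Lambda$ | $1/(\sqrt8\,\tau_2)$ |
|---|---|---|---|
| Gu$_6$ solid | 1.5 | 0.2 | 0.24 |
| Gu$_6$ liquid | 0.4 | 0.7 | 0.88 |
| Gu$_{13}$ solid | 0.9 | 0.3 | 0.39 |
| Gu$_{13}$ liquid | 0.36 | 0.8 | 0.98 |
| LJ$_6$ solid | 1.6 | 0.05 | 0.22 |
| LJ$_6$ liquid | 0.8 | 0.25 | 0.44 |
| LJ$_{13}$ solid | 1.4 | 0.1 | 0.25 |
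| LJ$_{13}$ liquid | 0.6 | 0.3 | 0.59 |
| Bulk solid | 0.5 | 0.3 | 0.71 |
| Bulk liquid | 0.6 | **0.8** | **0.59** |
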